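\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\hY}{\hat{\mathcal Y}}\newcommand{\rU}{\widetilde{\mathcal U}}
\newcommand{\bS}{\mathbb S}\newcommand{\bE}{\mathbb E}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\be}{\mathbf e}
\newcommand{\veps}{\varepsilon}\newcommand{\xto}{\xrightarrow}
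\newcommand{\at}{\mathrm{at}}\newcommand{\dual}{\mathrm{dual}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Cat}{Cat}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator*{\colim}{colim}

\title{Localizing motives over a non-rigid base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov proved that the category $\Mot_\cV$ of localizing motives over a rigid monoidal category $\cV$ is dualizable, and that it is rigid if $\cV$ is also symmetric monoidal. We remove rigidity from the first statement and prove the converse of the second.

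We show that $\Mot_\cV$ is dualizable whenever $\cV$ is dualizable with strongly continuous multiplication. This includes the ind-completion of every small stable monoidal category. For symmetric monoidal $\cV$, this condition holds for $\Mot_\cV$ if and only if it holds for $\cV$, and the same is true of local rigidity and of rigidity. The condition on the multiplication cannot be dropped: we give a compactly generated symmetric monoidal $\cV$ with compact unit for which $\Mot_\cV$ is not dualizable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blumberg, Gepner and Tabuada \cite{BGT} constructed the universal finitary localizing invariant of stable categories, and showed that the unit object of its target $\Mot$ corepresents non-connective $K$-theory. The construction makes sense over any presentable stable monoidal category $\cV$. It gives the universal finitary localizing invariant of dualizable left $\cV$-modules,
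\[
\cU:\Cat_\cV^{\dual}\to\Mot_\cV,
\]
see \cite[Appendix B]{RSW} and \cite[Section 5.4]{E25} for the symmetric monoidal case.

The basic structural result is due to Efimov \cite[Theorems 0.3 and 3.1]{E25}. If $\cV$ is rigid, then $\Mot_\cV$ is dualizable, and if $\cV$ is moreover $\bE_2$-monoidal, then $\Mot_\cV$ is rigid. He deduces that motives over a locally rigid base form a locally rigid category \cite[Proposition 5.8]{E25}. Hilman and Ramzi \cite{HR} apply his theorem to equivariant motives. Ramzi \cite{Ram26} shows that $\Mot$ is not compactly generated, so dualizability cannot be upgraded to compact generation. To our knowledge, all previous dualizability results for motives come from a rigid base. We work with a much larger class.

\begin{defi}
A presentable stable $\bE_1$-monoidal category $\cV$ is \emph{admissible} if it is dualizable and the multiplication $\cV\otimes\cV\to\cV$ is strongly continuous, i.e.\ has a colimit-preserving right adjoint.
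\end{defi}

Rigid and locally rigid categories are admissible. So is $\Ind(\cA)$ for \emph{every} small stable monoidal category $\cA$, whereas $\Ind(\cA)$ is rigid only if all objects of $\cA$ have duals. Admissible categories which are not locally rigid include non-negatively graded or filtered spectra, light solid $\Z$-modules, and effective Voevodsky motives.

\begin{theo}\label{th:A}
Let $\cV$ be an admissible $\bE_1$-monoidal category. Then $\Mot_\cV$ is dualizable. If the unit of $\cV$ is compact, then $\cU(\cV)$ is compact. If $\cV$ is symmetric monoidal, then $\Mot_\cV$ is admissible.
\end{theo}

The proof does not use Efimov's theorem, so it also gives a new proof of dualizability in the rigid case. For $\cV=\Ind(\cA)$ it yields a formula for the functor corepresented by $\cU(\cV)$ as a colimit of $K$-theory spectra (Theorem \ref{th:K}).

Our second result determines exactly the symmetric monoidal bases for which the conclusions of Theorem \ref{th:A} and of the rigidity theorem hold.

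\begin{theo}\label{th:B}
Let $\cV$ be an arbitrary presentable stable symmetric monoidal category. Each of the following properties holds for $\Mot_\cV$ if and only if it holds for $\cV$:
\begin{enumerate}[label=(\roman*)]
\item being admissible;
\item being admissible with compact unit;
\item being locally rigid;
\item being rigid.
\end{enumerate}
Moreover, if $\Mot_\cV$ is dualizable, then so is $\cV$.
\end{theo}

The ``if'' directions of (iii) and (iv) are Efimov's results. In view of Theorem \ref{th:B} one would expect $\Mot_\cV$ to be dualizable exactly when $\cV$ is. This is false.

\begin{theo}\label{th:C}
The category $\Sp^{\times4}$ has a symmetric monoidal structure $\cV$ with compact unit for which $\Mot_\cV$ is not dualizable.
\end{theo}

We comment on the proof of Theorem \ref{th:A}. Two ideas come from \cite[Section 3]{E25}: a module is resolved by a directed one, and functors from smooth to proper modules should induce compact morphisms of motives. Efimov proves compactness by showing that these morphisms are trace-class. By Theorem \ref{th:B}, this cannot work over a general base. We instead factor the induced map of corepresentable functors through a finitary localizing invariant. The natural candidates, such as $K$-theory of relatively compact objects, are only known to be exact on certain special sequences. We show that this is enough: if $G$ is such a functor and $S$ is a suitable suspension of modules, then $\colim_n\Omega^nGS^n$ is localizing. This step is modelled on Goodwillie's excisive approximation \cite{Goo,Rez}.

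Two problems remain open. We have no intrinsic criterion for dualizability of $\Mot_\cV$ alone, without the condition on its multiplication. We also do not identify the dual category, which Efimov does for rigid $\cV$; see Question \ref{q:dual}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and proves a lemma on retracts. Section \ref{sec:susp} constructs the suspension $S$ and the resulting localizing invariants. Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are proved in Sections \ref{sec:dual}, \ref{sec:converse} and \ref{sec:example} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

All categories are $\infty$-categories, and $\Hom$ denotes the mapping spectrum. Unless called small, a monoidal category is an $\bE_1$-algebra in $\Pr^L_{\mathrm{st}}$. A functor is \emph{continuous} if it preserves colimits, and \emph{finitary} if it preserves filtered colimits. The right adjoint of $\phi$ is $\phi^R$. We write $K$ for non-connective $K$-theory.

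A morphism $x\to y$ is \emph{compact} if its composite with any map from $y$ to a filtered colimit factors through a term of the diagram. We use the following facts, see \cite{E24} and \cite[Section 2]{Ram24a}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A presentable stable category $\cM$ is dualizable if and only if $\colim:\Ind(\cM)\to\cM$ has a left adjoint $\hY$, if and only if $\cM$ satisfies (AB6), i.e.\ products distribute over filtered colimits. In this case an ind-object $(x_i)$ is in the image of $\hY$ if and only if for every $i$ some transition map $x_i\to x_j$ is compact.
\item\label{D2} A dualizable monoidal category is admissible if and only if tensor products of compact morphisms are compact. It is enough that, for $x,y$ in a generating set with $\hY(x)=(x_i)$ and $\hY(y)=(y_j)$, the ind-object $(x_i\otimes y_j)$ be in the image of $\hY$.
\end{enumerate}

\subsection{Dualizable modules}

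Let $\cV$ be a monoidal category. A \emph{module} is a left $\cV$-module in $\Pr^L_{\mathrm{st}}$. It is enriched over $\cV$, with $\uHom(x,-)$ right adjoint to $-\otimes x$. A \emph{linear} functor is a continuous $\cV$-linear functor. It is an \emph{internal left adjoint} if its right adjoint, which is always lax linear, is linear. An object $c$ is \emph{atomic} (or relatively compact) if $\uHom(c,-)$ is linear. The atomic objects of $\cC$ form a small thick subcategory $\cC^{\at}$.

Dualizable modules and internal left adjoints form the category $\Cat_\cV^{\dual}$. Modules generated by atomic objects form a full subcategory $\Cat_\cV^{\at}$. A sequence $\cC_1\xto{i}\cC_2\xto{q}\cC_3$ in $\Cat_\cV^{\dual}$ is \emph{exact} if $i$ is fully faithful and $q$ is its cofiber. We then have a cofiber sequence $ii^R\to\id\to q^Rq$.

The following facts are standard, see \cite{Hei} and \cite[Section 1]{Ram24a}. The latter reference assumes that $\cV$ is symmetric monoidal, but the facts we quote from it do not use the symmetry.

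\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For a small $\cV$-enriched category $I$, the module $\cP(I)$ of enriched presheaves is generated by the representables, which are atomic. Linear functors $\cP(I)\to\cC$ are the same as enriched functors $I\to\cC$.
\item\label{M2} Let $\cC$ be generated by a set $I$ of atomic objects. A linear functor out of $\cC$ is an internal left adjoint if and only if it sends $I$ to atomic objects. It is then fully faithful if and only if it preserves $\uHom$ between objects of $I$. In particular $\cC\simeq\cP(I)$. The submodule $\langle c\rangle$ generated by one atomic object is the category $\Mod\uEnd(c)$ of right modules.
\item\label{M3} Filtered colimits in $\Cat_\cV^{\dual}$ are computed in $\Pr^L$. If $\phi_{ij}$ are the transition functors and $\phi_i$ the functors to the colimit, then $\phi_i^R\phi_i=\colim_j\phi_{ij}^R\phi_{ij}$ and $\id=\colim_i\phi_i\phi_i^R$. Filtered colimits and base change preserve exact sequences.
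\end{enumerate}

Let $\lambda$ be a regular cardinal such that $\cV$ is $\lambda$-compactly generated and $\cV^\lambda$ is a monoidal subcategory. Let $\cC$ be a $\lambda$-compactly generated module with $\cV^\lambda\otimes\cC^\lambda\subset\cC^\lambda$. Put
\[
Q\cC=\cP(\cC^\lambda).
\]
The inclusion of $\cC^\lambda$ extends to a linear functor $r:Q\cC\to\cC$. Its right adjoint $Y$ is fully faithful and lax linear, extends the Yoneda embedding, and preserves $\lambda$-filtered colimits. We call $\cC$ \emph{$\lambda$-good} if in addition $r$ has a linear left adjoint $\iota$. Then $\iota$ is fully faithful, and we put $\bar Q\cC=Q\cC/\iota\cC\in\Cat_\cV^{\at}$. Both $r$ and $\iota$ are natural with respect to internal left adjoints.

Every $\cC\in\Cat_\cV^{\at}$ is $\lambda$-good, with $\iota$ the functor $\cP(\cC^{\at})\to\cP(\cC^\lambda)$. A dualizable module is a retract of such a module, and is $\lambda$-good for all large $\lambda$ \cite[Theorem 1.49]{Ram24a}.

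\begin{lemma}\label{lem:Qexact}
The functors $Q$ and $\bar Q$ take exact sequences of $\lambda$-good modules to exact sequences.
\end{lemma}

\begin{proof}
The functor $Q(i)$ is fully faithful by \ref{M2}. For $y\in\cC_2^\lambda$ consider the cofiber sequence $Y(ii^Ry)\to Yy\to Y(q^Rqy)$. Its first term lies in $Q\cC_1$, since $i^Ry$ is a $\lambda$-filtered colimit of $\lambda$-compact objects. Its last term is right orthogonal to $Q\cC_1$. Hence in $Q\cC_2/Q\cC_1$ we have
\[
\uHom(Yx,Yy)=\uHom(x,q^Rqy)=\uHom(qx,qy),\qquad x,y\in\cC_2^\lambda.
\]
Every object of $\cC_3^\lambda$ is a retract of some $qx$, so this quotient is $Q\cC_3$.

The category $\bar Q\cC_k$ is identified with the kernel of $\iota^R=r$. As $r$ is natural, $Q(i)$ preserves these kernels, so $\bar Q(i)$ is fully faithful. Its cofiber is $\bar Q\cC_3$ because cofibers commute with cofibers.
\end{proof}

\subsection{Localizing invariants}

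A \emph{localizing invariant} is a functor to a stable category which preserves zero and sends exact sequences to cofiber sequences. Efimov's extension theorem \cite{E24} holds over any base, with the same proof.

\begin{prop}\label{prop:extension}
Restriction identifies finitary localizing invariants of $\Cat_\cV^{\dual}$ with those of $\Cat_\cV^{\at}$.
\end{prop}

\begin{proof}
Let $\mathscr D_\lambda$ be the category of modules which are $\mu$-good for all regular $\mu\ge\lambda$. By Lemma \ref{lem:Qexact}, a localizing invariant $F$ of $\Cat_\cV^{\at}$ extends to one of $\mathscr D_\lambda$ by $F(\cC)=\Fiber(FQ\cC\to F\bar Q\cC)$, and every localizing extension is given by this formula. Every small diagram in $\Cat_\cV^{\dual}$ lies in some $\mathscr D_\lambda$, so $F$ extends uniquely to $\Cat_\cV^{\dual}$. If $F$ is finitary, then so is its extension: apply it to the exact sequence $\colim\cC_i\to\colim Q\cC_i\to\colim\bar Q\cC_i$.
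\end{proof}

So either category can be used to define $\Mot_\cV$. For an algebra $A$ in $\cV$ we put $\cU(A)=\cU(\Mod A)$. If $A$ is augmented, we write $\cU(A)=\cU(1)\oplus\rU(A)$. The functor $A\mapsto\cU(A)$ is finitary. The objects $\cU(A)$ generate $\Mot_\cV$, since each $\cC\in\Cat_\cV^{\at}$ is the filtered colimit of its submodules $\langle c\rangle$.

By base change, $\Mot_\cV$ is functorial in $\cV$ for $\bE_1$-monoidal functors. If $\cV$ is symmetric monoidal, then so is $\Mot_\cV$. In this case Hochschild homology relative to $\cV$ is a symmetric monoidal finitary localizing invariant (cf.\ \cite{HSS}). It gives a continuous symmetric monoidal functor $\HH:\Mot_\cV\to\cV$, compatible with symmetric monoidal base change.

\subsection{Weak sections}

A \emph{weak section} of a continuous functor $h:\cM\to\cW$ between presentable stable categories is a finitary functor $s:\cW\to\cM$ with natural transformations $\id\xto{\sigma}hs\xto{\rho}\id$ whose composite is the identity. We do not require $s$ to be exact.

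\begin{lemma}\label{lem:retract}
Suppose that $h$ has a weak section and $\cM$ is dualizable.
\begin{enumerate}[label=(\roman*)]
\item The category $\cW$ is dualizable.
\item If $f:x\to y$ is compact in $\cW$, then $\sigma f$ factors through $h(g)$ for some compact $g:M\to sy$. Conversely, $\rho\circ h(g)$ is compact for every compact $g:M\to sy$. In particular, if $M$ is a compact object and $\rho\circ h(g)$ is invertible, then $y$ is compact.
\end{enumerate}
Suppose moreover that $\cM$, $\cW$ and $h$ are symmetric monoidal.
\begin{enumerate}[label=(\roman*),start=3]
\item Assume that for all $y,y'$ there are a weak section $(s',\sigma',\rho')$ and a map $\mu:sy\otimes sy'\to s'(y\otimes y')$ such that $\rho'\circ h(\mu)\circ(\sigma\otimes\sigma)$ is invertible. If $\cM$ is admissible, then so is $\cW$.
\item If $\cM$ is locally rigid, then so is $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
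(i) For a family $x$ of filtered diagrams in $\cW$, let $\alpha_x:\colim\prod x\to\prod\colim x$ be the map from (AB6). A finitary functor $t$ gives a natural map of arrows $t(\alpha_x)\to\alpha_{tx}$. The composite
\[
\alpha_x\xto{\sigma}hs(\alpha_x)\to h(\alpha_{sx})\to\alpha_{hsx}\xto{\rho}\alpha_x
\]
is the identity, by naturality of $\rho$. So $\alpha_x$ is a retract of the isomorphism $h(\alpha_{sx})$.

(ii) Write $sy$ as a filtered colimit of objects $M_i$ with $M_i\to sy$ compact. Then $hsy=\colim hM_i$, which gives the first claim. For the second, take a map $y\to\colim z_i$. The composite $M\to sy\to\colim sz_i$ factors through some $sz_i$. Now apply $h$ and $\rho$.

(iii) Let $f,f'$ be compact morphisms with targets $y,y'$, and choose $g,g'$ as in (ii). Up to an automorphism of $y\otimes y'$, the map $f\otimes f'$ factors through $\rho'\circ h(\mu\circ(g\otimes g'))$. The latter is compact by \ref{D2} and (ii).

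(iv) Recall that $f:x\to y$ is trace-class if it comes from a map $1\to x^\vee\otimes y$, where $x^\vee=\uHom(x,1)$. Compact morphisms in a locally rigid category are trace-class \cite[Section 4]{Ram24b}, and $h$ preserves trace-class morphisms. By (ii), compact morphisms in $\cW$ are trace-class. We recall why this implies local rigidity.

Let $f:x\to y$ be trace-class and $f':x'\to y'$ compact. A map $y\otimes y'\to\colim z_i$ gives $y'\to\colim x^\vee\otimes z_i$, whose restriction to $x'$ factors through some $x^\vee\otimes z_i$. Hence $f\otimes f'$ is compact, and the right adjoint $R$ of the multiplication is continuous. It remains to see that the projection map $v\otimes R(z)\to R(v\otimes z)$ is invertible. A trace-class map $v\to v'$ provides a diagonal
\[
R(v\otimes z)\to v'\otimes v^\vee\otimes R(v\otimes z)\to v'\otimes R(z)
\]
in the square formed by the projection maps for $v$ and $v'$. So the projection maps for the terms of $\hY(v)$ form an isomorphism of ind-objects, and we pass to the colimit.
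\end{proof}

\section{Localizing invariants from a finitary suspension}\label{sec:susp}

In this section $\cV=\Ind(\cA)$, where $\cA=\cV^\omega$ is a small stable monoidal category. All modules are in $\Cat_\cV^{\at}$, and we take $\lambda=\omega$. A module $\cC$ is compactly generated by the objects $a\otimes c$ with $a\in\cA$ and $c\in\cC^{\at}$. In general $\cC^{\at}$ is smaller than $\cC^\omega$. The functor $Y:\cC\to Q\cC$ is now continuous, though only lax linear.

\begin{lemma}\label{lem:Q}
\begin{enumerate}[label=(\roman*)]
\item The functors $Q$ and $\bar Q$ are finitary.
\item The functors $Y$ and $r$ restrict to inverse equivalences $\cC^\omega\simeq(Q\cC)^{\at}$.
\item Let $\cC=\colim\cC_i$ be a filtered colimit. If $x\in\cC_i^\omega$ becomes atomic in $\cC$, then it becomes atomic in some $\cC_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\cC^\omega=\colim\cC_i^\omega$. This is compatible with $\uHom$, because $\Hom(a,\uHom(x,y))=\Hom(a\otimes x,y)$ for $a\in\cA$. Now use \ref{M2} and \ref{M3}.

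(ii) The functor $r$ preserves compact objects, as $r(a\otimes Yx)=a\otimes x$. So it sends $(Q\cC)^{\at}$ to $\cC^\omega$. The unit $\id\to Yr$ is a transformation of enriched functors $(Q\cC)^{\at}\to Q\cC$, and it is invertible on the representables. Restriction of enriched functors to the representables is an equivalence by \ref{M1} and \ref{M2}. Hence the unit is invertible on all of $(Q\cC)^{\at}$.

(iii) If $x$ is atomic, then $Yx=\iota x$. Conversely, if $Yx=\iota x'$, then applying $r$ gives $x'=x$, and $\uHom(x,-)=\uHom(Yx,\iota(-))$ is linear. So $x$ is atomic if and only if the compact object $Yx$ vanishes in $\bar Q\cC$. By (i), such vanishing occurs at a finite stage.
\end{proof}

Let $\cJ=\Ind(\Sp^{\omega_1})$. It contains $\Sp=\Ind(\Sp^\omega)$, and the right adjoint of this inclusion is $\colim$. We obtain natural fully faithful internal left adjoints $\cC\to\cC\otimes\cJ\to Q(\cC\otimes\cJ)$, and we put
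\begin{equation}\label{eq:S}
\Fl\cC=Q(\cC\otimes\cJ),\qquad S\cC=\Fl\cC/\cC.
\end{equation}
Both functors are finitary, and $\Fl$ preserves exact sequences. So does $S$: the right adjoint $(\id\otimes\colim)\circ r$ of $\cC\to\Fl\cC$ is natural in $\cC$, so the last paragraph of the proof of Lemma \ref{lem:Qexact} applies.

Countable direct sums in $\Sp^{\omega_1}$ give an endofunctor $\Phi$ of $\cJ$ which preserves compact objects and satisfies $\Phi\simeq\id\oplus\Phi$. It induces endomorphisms of $\cC\otimes\cJ$ and $\Fl\cC$ with the same property. Hence every localizing invariant vanishes on $\Fl\cC$.

\begin{defi}
An exact sequence is \emph{special} if it has the form $Q\cC_1\to\cX\to\cX/Q\cC_1$, where $\cC_1\to\cC_2\to\cC_3$ is exact, and $\cX$ is a submodule generated by atomic objects of $Q\cC_2$ and containing $Q\cC_1$.
\end{defi}

By Lemma \ref{lem:Qexact}, $\cX/Q\cC_1$ is a submodule of $Q\cC_3$, and $\cX$ is its preimage in $Q\cC_2$.

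Let $G:\Cat_\cV^{\at}\to\Sp$ be a functor with $G\circ\Fl=0$; in particular $G(0)=0$. The sequence $\cC\to\Fl\cC\to S\cC$ gives a natural map
\[
\theta_\cC:G(\cC)\to\Fiber(G(\Fl\cC)\to G(S\cC))=\Omega G(S\cC).
\]
We put $G^{\loc}(\cC)=\colim_n\Omega^nG(S^n\cC)$, with transition maps $\Omega^n\theta_{S^n\cC}$.

\begin{prop}\label{prop:loc}
Suppose that $G$ is finitary, that $G\circ\Fl=0$, and that $G$ sends special sequences to cofiber sequences. Then $G^{\loc}$ is a finitary localizing invariant. Every map from $G$ to a localizing invariant $H$, finitary or not, factors through $G\to G^{\loc}$.
\end{prop}

\begin{proof}
The functor $G^{\loc}$ is finitary because $G$ and $S$ are. The last claim holds because the construction is natural in $G$ and $H\to H^{\loc}$ is invertible.

For a sequence $\be=(\cC_1\to\cC_2\to\cC_3)$ with zero composite, put
\[
\delta(\be)=\Cone\big(\Cone(G\cC_1\to G\cC_2)\to G\cC_3\big).
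\]
We must show that $\colim_n\Omega^n\delta(S^n\be)=0$ when $\be$ is exact. As $S$ preserves exact sequences, it is enough to show that $\theta:\delta(\be)\to\Omega\delta(S\be)$ is null for every exact $\be$.

Let $\cX\subset\Fl\cC_2$ be the submodule generated by $\Fl\cC_1$ and $\cC_2$. The submodule $\cX/\Fl\cC_1\subset\Fl\cC_3$ is generated by the image of $\cC_2$, so it equals $\cC_3$. Thus $\be\to\Fl\be$ factors through the special sequence
\[
\be'=(\Fl\cC_1\to\cX\to\cC_3),
\]
and $\delta(\be')=0$. The submodule $\cX/\cC_2\subset S\cC_2$ is generated by the image of $\Fl\cC_1$, so it equals $S\cC_1$. Thus the termwise quotient is
\[
\be'/\be=(S\cC_1\xto{\sim}S\cC_1\to0),
\]
and $\delta(\be'/\be)=0$. The map $\theta$ factors as
\[
\delta(\be)\to\Fiber(\delta(\be')\to\delta(\be'/\be))\to\Fiber(\delta(\Fl\be)\to\delta(S\be)),
\]
and the middle term is zero.
\end{proof}

\section{Dualizability of categories of localizing motives}\label{sec:dual}

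Our goal here is Theorem \ref{th:A}. We keep the assumptions of Section \ref{sec:susp}, except in the last two steps of its proof. An algebra in $\cV$ is \emph{proper} if its underlying object is compact, and \emph{smooth} if it is compact as a bimodule over itself.

\subsection{Compact morphisms of motives}

Fix a map of algebras $f:D\to P$ with $D$ smooth and $P$ proper. Let ${}_D\cC$ be the category of left $D$-modules in $\cC$. It is the category of linear functors $\Mod D\to\cC$, and the internal left adjoints correspond to $D$-modules with atomic underlying object.

The bimodule $D$ lies in the thick subcategory generated by the $D\otimes a\otimes D$ with $a\in\cA$. So any $M\in{}_D\cC$ lies in the thick subcategory generated by the $D\otimes a\otimes M$. Hence $M$ is compact whenever its underlying object is compact.

Let $\cN(\cC)\subset{}_D\cC$ be the localizing subcategory generated by restrictions of $P$-modules. It is generated by the objects $P\otimes x$ with $x\in\cC^\omega$, whose underlying objects are compact. Therefore $\cN(\cC)$ is compactly generated, and $\cN(\cC)^\omega$ consists of the objects of $\cN(\cC)$ with compact underlying object. Put
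\[
\cT(\cC)=\cT_f(\cC)=\{M\in\cN(\cC)\mid\text{the underlying object of $M$ is atomic}\}.
\]
This is a thick subcategory of $\cN(\cC)^\omega$. A lax linear functor acts on $D$-modules and on $P$-modules compatibly with restriction. Hence
\begin{equation}\label{eq:lax}
\text{continuous lax linear functors preserve the subcategories }\cN.
\end{equation}

\begin{lemma}\label{lem:T}
The functor $\cT$ is finitary, and $G=K\circ\cT$ satisfies the assumptions of Proposition \ref{prop:loc}.
\end{lemma}

\begin{proof}
The functor $\cC\mapsto({}_D\cC)^\omega$ is finitary, since ${}_D\cC={}_D\cV\otimes_\cV\cC$. So is its thick subfunctor $\cN(\cC)^\omega$, generated by the $P\otimes x$. By Lemma \ref{lem:Q}(iii), so is $\cT$.

By Lemma \ref{lem:Q}(ii) and \eqref{eq:lax}, the functor $r$ gives a natural equivalence
\begin{equation}\label{eq:TQ}
\cT(Q\cC)\xto{\sim}\cN(\cC)^\omega
\end{equation}
with inverse $Y$. In particular $G(\Fl\cC)=K(\cN(\cC\otimes\cJ)^\omega)$, which vanishes by the swindle $\Phi$.

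Let $\cC_1\xto{i}\cC_2\xto{q}\cC_3$ be exact. Applying \eqref{eq:lax} to $i,i^R,q,q^R$, we see that the $\cN(\cC_k)$ form an exact sequence of compactly generated categories. By \eqref{eq:TQ},
\[
\cT(Q\cC_1)\to\cT(Q\cC_2)\to\cT(Q\cC_3)
\]
is an exact sequence of small idempotent-complete categories. Now let $Q\cC_1\to\cX_2\to\cX_3$ be an associated special sequence. Applying \eqref{eq:lax} to the inclusion $\cX_k\subset Q\cC_k$ and to its right adjoint gives $\cT(\cX_k)=\cT(Q\cC_k)\cap{}_D\cX_k$. So $\cT(\cX_2)$ is the preimage of the thick subcategory $\cT(\cX_3)$, and the functor $\cT(\cX_2)/\cT(Q\cC_1)\to\cT(\cX_3)$ is fully faithful. For $M\in\cT(\cX_3)$, the object $M\oplus M[1]$ lifts to $\cT(Q\cC_2)$, hence to $\cT(\cX_2)$. Thus $\cT$ sends special sequences to exact sequences.
\end{proof}

\begin{prop}\label{prop:compact}
Let $\phi:\Mod D\to\cC$ be an object of $\cT_f(\cC)$. Then the map $\Hom(\cU(\cC),-)\to\Hom(\cU(D),-)$ induced by $\phi$ factors through a continuous functor $\Mot_\cV\to\Sp$. In particular, $\cU(\phi)$ is compact.
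\end{prop}

\begin{proof}
Put $H=\Hom(\cU(D),\cU(-))$. The functor $\cX\mapsto\cU(\Mod D\otimes\Ind\cX)$ is a finitary localizing invariant of small stable categories. By corepresentability of $K$-theory \cite{BGT}, we get a natural map $K(\cX)\to H(\Mod D\otimes\Ind\cX)$. Composing with the evaluation $\Mod D\otimes\Ind\cT(\cC')\to\cC'$ gives a natural transformation $G\to H$, which sends $[\phi]$ to $\cU(\phi)$. By Lemma \ref{lem:T} and Proposition \ref{prop:loc}, it factors through $G^{\loc}$, and $G^{\loc}=F\circ\cU$ for a continuous functor $F:\Mot_\cV\to\Sp$.

The map $G^{\loc}\to H$ is adjoint to a map $F\cU(-)\otimes\cU(D)\to\cU(-)$ of finitary localizing invariants. The latter descends to $\Mot_\cV$, and gives $\alpha:F\to\Hom(\cU(D),-)$. The class $[\phi]\in\pi_0F(\cU(\cC))$ gives $\beta:\Hom(\cU(\cC),-)\to F$. By the Yoneda lemma, $\alpha\beta$ is induced by $\cU(\phi)$.
\end{proof}

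\subsection{Motives of proper algebras}

The resolution in the next proof is Efimov's \cite[Proposition 3.13]{E25}, written as an iterated gluing.

\begin{prop}\label{prop:generate}
The objects $\cU(P)$, for proper algebras $P$, generate $\Mot_\cV$ as a localizing subcategory.
\end{prop}

\begin{proof}
\emph{Step 1.} Call a module $\cC$ proper if it has atomic generators $c_k$ with all $\uHom(c_k,c_l)$ compact. Then $\uHom(x,y)$ is compact for all atomic $x$ and compact $y$. Indeed, for a linear functor $\psi:\cC\to\cV$ and $a\in\cA$, maps $\uHom(x,-)\otimes a\to\psi$ are the same as maps $a\to\psi(x)$. So the $\uHom(c_k,-)\otimes a$ are compact generators of the category of such functors, and $\uHom(x,-)$ lies in the thick subcategory they generate. Each of them preserves compact objects, which gives the claim. It follows that a proper module is a filtered colimit of modules $\Mod P$ with $P$ proper.

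Let $\mathscr G$ be the closure of the class of proper modules under filtered colimits. It is enough to show that the motives of modules in $\mathscr G$ generate.

\emph{Step 2.} For $M\in\cC$, let $\cC[M]$ be the module of triples $(x,v,v\otimes M\to x)$ with $x\in\cC$ and $v\in\cV$. It contains $\cC$ as the triples with $v=0$. It is generated by $\cC^{\at}$ and the atomic object $e=(M,1,\id)$. For $c\in\cC^{\at}$ we have
\[
\uHom(c,e)=\uHom(c,M),\qquad\uHom(e,c)=0,\qquad\uEnd(e)=1.
\]
So $\cC[M]$ is proper if $\cC$ is proper and $M$ is compact, and the construction commutes with filtered colimits of pairs $(\cC,M)$.

We claim that for $\cC\in\mathscr G$, all modules $\cC[M]$ and all submodules generated by atomic objects lie in $\mathscr G$. For a given $\cC$ it is enough to check this for compact $M$ and for submodules $\langle c\rangle$. So the property holds for proper $\cC$. It is stable under filtered colimits of $\cC$, since a compact $M$ or an atomic $c$ comes from a finite stage, by Lemma \ref{lem:Q}(iii). This proves the claim.

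\emph{Step 3.} Let $\cC=\langle c\rangle$. We define internal left adjoints $\phi_n:\cB_n\to\cC$ inductively, starting with $\cB_0=0$. Put $M_n=\phi_n^R(c)$ and $\cB_{n+1}=\cB_n[M_n]$, with new generator $e_n$. Extend $\phi_n$ by the pushout
\[
\phi_{n+1}(x,v,v\otimes M_n\to x)=\phi_n(x)\sqcup_{v\otimes\phi_n(M_n)}v\otimes c,
\]
formed using the counit. Then $\phi_{n+1}(e_n)=c$. Let $\phi:\cB\to\cC$ be the colimit, and put $N=\phi^R(c)$. By Step 2, $\cB\in\mathscr G$.

The object $M_n$ is the coreflection of $N$ onto $\cB_n$, so $N=\colim M_n$ by \ref{M3}. The isomorphism $\phi(e_n)=c$ gives a map $e_n\to N$. By construction it extends $M_n\to N$, and it factors uniquely through $M_{n+1}$. We obtain a sequence $M_0\to e_0\to M_1\to e_1\to\cdots$ with colimit $N$. Hence $\phi\phi^R(c)=\colim\phi(e_n)=c$, and $\phi$ is a quotient functor.

Its kernel is generated by the objects $\Fiber(e_k\to\phi^R\phi e_k)=\colim_n\Fiber(e_k\to e_n)$. The terms of this colimit are atomic and lie in the kernel. So $\ker\phi\in\mathscr G$ by Step 2, and $\cU(\cC)=\Cone(\cU(\ker\phi)\to\cU(\cB))$.
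\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

\emph{Step 1: $\cV=\Ind(\cA)$.} The category of algebras in $\cV$ is compactly generated by the free algebras on objects of $\cA$. A compact algebra $D$ is smooth, by the argument of To\"en and Vaqui\'e \cite[Proposition 2.14]{TV}. Namely, the bimodule $\Fiber(D\otimes D\to D)$ corepresents sections of the trivial square-zero extension $D\oplus M\to D$, so it is compact, and so is $D\otimes D$.

Write a proper algebra $P$ as a filtered colimit of compact algebras, with maps $f_i:D_i\to P$. The functor $\Mod D_i\to\Mod P$ corresponds to the left $D_i$-module $P$ in $\Mod P$. This module is restricted from $P$ and has atomic underlying object, so it lies in $\cT_{f_i}(\Mod P)$. Since $\cT_{f_i}$ is a finitary full subfunctor of $({}_{D_i}(-))^\omega$, the transition functor $\Mod D_i\to\Mod D_j$ lies in $\cT_{f_i}(\Mod D_j)$ for some $j$.

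Let $(z_k)$ be an ind-object of $\Mot_\cV$. By Proposition \ref{prop:compact}, the fibers of the maps
\[
\colim_k\Hom(\cU(D_i),z_k)\to\Hom(\cU(D_i),\colim_kz_k)
\]
form a pro-zero system in $i$. Taking the limit over $i$ shows that the left adjoint $\hY$ is defined at $\cU(P)$, with value $(\cU(D_i))_i$. The objects at which it is defined are closed under shifts and colimits. By Proposition \ref{prop:generate}, $\Mot_\cV$ is dualizable. Proposition \ref{prop:compact} with $D=P=1$ and $\phi=\id$ shows that $\cU(\cV)$ is compact.

Suppose that $\cV$ is symmetric monoidal. Smooth algebras and proper algebras are then closed under tensor products. If $\phi\in\cT_f(\cC)$ and $\phi'\in\cT_{f'}(\cC')$, then $\phi\otimes\phi'\in\cT_{f\otimes f'}(\cC\otimes_\cV\cC')$, because the external product of a $P$-module and a $P'$-module is a $P\otimes P'$-module. So tensor products of the transition maps above are compact, and $\Mot_\cV$ is admissible by \ref{D2}.

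\emph{Step 2: the unit of $\cV$ is compact.} Now the unit and the multiplication of $\cV$ are strongly continuous, so they commute with $\hY$. Hence both $\hY:\cV\to\Ind(\cV^{\omega_1})$ and its retraction $\colim$ are monoidal, and symmetric monoidal if $\cV$ is. By base change, $\Mot_\cV$ is a retract of $\Mot_{\Ind(\cV^{\omega_1})}$, compatibly with the objects $\cU(1)$ and, in the symmetric case, with tensor products. We conclude by Step 1 and Lemma \ref{lem:retract}.

\emph{Step 3: the general case.} Let $\cV^+=\Sp\oplus\cV$ be obtained by freely adjoining a new unit to the algebra $\cV$ in $\Pr^L_{\mathrm{st}}$. It is admissible with compact unit. The monoidal functor $p:\cV^+\to\cV$, $(X,v)\mapsto(X\otimes1)\oplus v$, has a section $j$ as a map of $\cV^+$-bimodules, namely the inclusion. So $\cV$ is a dualizable $\cV^+$-module. Moreover $\id\otimes p$ and $\id\otimes j$ are inverse equivalences between $\cV$ and $\cV\otimes_{\cV^+}\cV$.

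It follows that restriction along $p$ defines a functor $\Cat_\cV^{\dual}\to\Cat_{\cV^+}^{\dual}$ which is a section of base change. It preserves exact sequences and filtered colimits, and binary tensor products in the symmetric case. So it induces a section of $\Mot_{\cV^+}\to\Mot_\cV$. We conclude by Step 2 and Lemma \ref{lem:retract}(i),(iii).\qed

\subsection{Morphisms from the unit}

\begin{theo}\label{th:K}
Let $\cV=\Ind(\cA)$ and $\cC\in\Cat_\cV^{\at}$, and let $S$ be as in \eqref{eq:S}. Then
\[
\Hom_{\Mot_\cV}(\cU(\cV),\cU(\cC))\simeq\colim_n\Omega^nK\big((S^n\cC)^{\at}\big).
\]
\end{theo}

\begin{proof}
Take $D=P=1$ and $\phi=\id$ in the proof of Proposition \ref{prop:compact}. Then $G(\cC)=K(\cC^{\at})$, and we have maps $\alpha:G^{\loc}\to H$ and $\beta:H\to G^{\loc}$ with $\alpha\beta=\id$. We show that $\alpha$ is injective on homotopy groups.

The functor $(-)^{\at}$ is right adjoint to $\cV\otimes\Ind(-)$. By the universal property of $K$ \cite{BGT}, a map from $G$ to a finitary localizing invariant is therefore determined by the image of $[1]\in\pi_0G(\cV)$. Hence $\beta\alpha\eta=\eta$, where $\eta:G\to G^{\loc}$ is the canonical map. Let $x\in\pi_*G^{\loc}(\cC)$ be represented by $x_n\in\pi_{*+n}G(S^n\cC)$, and suppose that $\alpha(x)=0$. Then $\alpha\eta(x_n)=0$, so $\eta(x_n)=0$ in $\pi_{*+n}G^{\loc}(S^n\cC)$. This means that $x_n$ dies in the colimit, i.e.\ $x=0$.
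\end{proof}

When $\cA$ is rigid, passing to duals identifies $\cA$ with the category in which both the arrows and the multiplication are reversed. So \cite[Theorem 3.1(i)]{E25} answers the following question positively in that case.

\begin{ques}\label{q:dual}
Is $\Mot_{\Ind(\cA)}$ dual to $\Mot_{\Ind(\cA^{op})}$ for every small stable monoidal category $\cA$?
\end{ques}

\section{Properties of the base detected by motives}\label{sec:converse}

Here we prove Theorem \ref{th:B}. Let $\cV$ be any symmetric monoidal category. We construct a weak section of $h=\HH:\Mot_\cV\to\cV$ from trivial square-zero extensions, as suggested by the Dundas--McCarthy theorem \cite{DM}.

For $y\in\cV$, let $A_y=1\oplus y$ be the trivial square-zero commutative algebra, and put
\[
s(y)=\Omega\,\rU(A_y).
\]
This functor is finitary. We have $\HH(A_y)=S^1\otimes A_y$, the tensoring being taken in commutative algebras. Restricting the natural map $S^1_+\otimes y\to S^1\otimes A_y$ to the summand $y[1]$ gives $\sigma:y\to hs(y)$. In augmented commutative algebras we have $A_y=\Omega A_{y[1]}$. Evaluation of loops gives a map $S^1\otimes A_y\to A_{y[1]}$, hence $\rho:hs(y)\to y$. The composite $S^1_+\otimes y\to y[1]$ is the projection to the top cell, so $\rho\sigma=\id$. Thus $s$ is a weak section, compatible with symmetric monoidal base change. So is $s'(z)=\Omega^2s(z[2])$.

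For $\cV=D(\Z)$ and $y=\Z$ we have $A_y=\Z[\veps]$, and up to sign $\sigma$ is the class $d\veps=1\otimes\veps$ in $\HH_1(\Z[\veps])=\Z\,d\veps\oplus\Z/2$.

\begin{lemma}\label{lem:unit}
There is a map $g:\cU(1)\to s(1)$ with $\rho\circ h(g)=\pm\id$.
\end{lemma}

\begin{proof}
By base change we may take $\cV=\Sp$. Let $g$ be the class of the unit $1+\veps$ in the reduced group $K_1$ of $\bS\oplus\bS\veps$. Then $\rho\circ h(g)$ is an integer, which can be computed after base change to $D(\Z)$. There $h(g)$ is the Dennis trace $\pm(1+\veps)^{-1}d\veps$, which equals $\pm d\veps$ modulo torsion.
\end{proof}

\begin{lemma}\label{lem:mu}
For $y,y'\in\cV$ there is a map $\mu:sy\otimes sy'\to s'(y\otimes y')$ with $\rho'\circ h(\mu)\circ(\sigma\otimes\sigma)=\pm\id$.
\end{lemma}

\begin{proof}
By base change we may assume that $\cV$ is the free symmetric monoidal category on $y,y'$. It is $\N^2$-graded, and its component of weight $(1,1)$ is $\Sp$, generated by $z=y\otimes y'$. Put $A_1=A_y$, $A_2=A_{y'}$ and $A=A_1\times_1A_2=1\oplus y\oplus y'$.

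We apply the construction of Land and Tamme \cite{LT} to this pullback. Let $\cC$ be the module of triples $(M_1,M_2,M_1\otimes_{A_1}1\to M_2\otimes_{A_2}1)$ with $M_k\in\Mod A_k$. It is generated by the atomic objects $p=(A_1,0,0)$ and $t=(A_1,A_2,\id)$, and
\[
\uEnd(t)=A,\qquad\uEnd(p)=\uHom(t,p)=A_1,\qquad\uHom(p,t)=y.
\]
The projections give $\cU(\cC)=\cU(A_1)\oplus\cU(A_2)$. The quotient $\cC/\langle t\rangle$ is $\Mod C$ for a graded algebra $C$ with underlying object $\Cone(A_1\otimes_Ay\to A_1)$. So we have a cofiber sequence
\begin{equation}\label{eq:LT}
\cU(A)\to\cU(A_1)\oplus\cU(A_2)\to\cU(C).
\end{equation}

We have $A_1\otimes_Ay=\Cone(y'\otimes_Ay\to y)$. Its part in weights $\{0,1\}^2$ is $y\oplus z[1]$, so that of $C$ is $1\oplus z[2]$. Discarding the other weights is a quotient of algebras. For weight reasons the quotient is the trivial square-zero extension. We obtain a map $C\to A_{z[2]}$ which is invertible in weights $\{0,1\}^2$.

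The map $\rU(A_1)\otimes\rU(A_2)\to\cU(A_1\otimes A_2)\to\cU(A)$ becomes null in both $\cU(A_k)$. By \eqref{eq:LT} it lifts to $\Omega\,\cU(C)$. Compose a lift with $\Omega\,\cU(C)\to\Omega\,\rU(A_{z[2]})$ and apply $\Omega^2$. This defines $\mu$.

The endomorphism $\rho'\circ h(\mu)\circ(\sigma\otimes\sigma)$ of $z$ is an integer. We compute it in bigraded complexes of abelian groups, with $y=\Z\veps$ and $y'=\Z\veps'$. In weight $(1,1)$, the normalized Hochschild complex of $A$ has generators $1\otimes\veps\otimes\veps'$ and $1\otimes\veps'\otimes\veps$ in degree $2$, and nothing in higher degrees. Both have boundary $\veps\otimes\veps'+\veps'\otimes\veps$. So $\HH_2(A)_{(1,1)}\cong\Z$ is generated by their difference. This is the shuffle product $d\veps\,d\veps'$, i.e.\ the image of $\sigma\otimes\sigma$ up to sign. Our integer is its image under
\[
\HH_2(A)_{(1,1)}\xleftarrow{\sim}\HH_3(C)_{(1,1)}\xto{\sim}\HH_3(A_{z[2]})_{(1,1)}\xto{\rho'}\Z.
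\]
The first map is invertible because $\HH(A_k)$ vanishes in weight $(1,1)$. The last is a split surjection $\Z\to\Z$, hence invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The ``if'' directions of (i) and (ii) are Theorem \ref{th:A}. Those of (iii) and (iv) are \cite[Proposition 5.8 and Theorem 0.3]{E25}.

Conversely, suppose that $\Mot_\cV$ is dualizable, and apply Lemma \ref{lem:retract} to $h$ and $s$. By its part (i), $\cV$ is dualizable. If $\cU(1)$ is compact, then $1\in\cV$ is compact by part (ii) and Lemma \ref{lem:unit}. If $\Mot_\cV$ is admissible, then so is $\cV$ by part (iii) and Lemma \ref{lem:mu}. If $\Mot_\cV$ is locally rigid, then so is $\cV$ by part (iv). Finally, rigid means locally rigid with compact unit.
\end{proof}

\section{A dualizable base whose category of motives is not dualizable}\label{sec:example}

The example for Theorem \ref{th:C} has two compact objects whose product is an infinite direct sum.

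Let $\cX$ be a presentable stable category and $m_1,m_2\in\cX$. We define a monoidal category
\[
\cV(\cX,m_1,m_2)=\Sp\oplus\Sp\!\cdot a\oplus\Sp\!\cdot b\oplus\cX,\qquad a\otimes b=m_1,\quad b\otimes a=m_2.
\]
The summands have weights $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, and products of any other weight are zero. Formally, we work in $\N^2$-graded objects of $\Pr^L_{\mathrm{st}}$ truncated to weights $\{0,1\}^2$. We take the free algebra on $a,b$, and push out its component $\Sp^{\times2}$ of weight $(1,1)$ along $(m_1,m_2):\Sp^{\times2}\to\cX$. The same construction with commutative algebras gives a symmetric monoidal category $\cV(\cX,m)$, whose underlying monoidal category is $\cV(\cX,m,m)$. Both constructions are functorial.

For $x\in\cX$ put $t(x)=\rU(1\oplus x)$. This functor is finitary. The next lemma is a form of the cyclic invariance of Nil-terms, cf.\ \cite{DKR}.

\begin{lemma}
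There is an isomorphism $\tau:t(m_1)\xto{\sim}t(m_2)$ of motives over $\cV(\cX,m_1,m_2)$, compatible with maps of triples $(\cX,m_1,m_2)$.
\end{lemma}

\begin{proof}
Write $\cV$ for the base. Let $\cB$ be the module freely generated by objects $p,q$ and maps $a\otimes p\to q$, $b\otimes q\to p$. It is the category of presheaves on a free enriched category, in which $\uEnd(q)=1\oplus m_1$ and $\uEnd(p)=1\oplus m_2$. By the universal property, $\cB/\langle q\rangle$ is freely generated by $p$. Comparing the exact sequences $\cV\to\cV\oplus\cV\to\cV$ and $\langle q\rangle\to\cB\to\cV$ identifies $t(m_1)$ with $\Cone(\cU(\cV\oplus\cV)\to\cU(\cB))$. Exchanging $p$ and $q$ identifies $t(m_2)$ with the same object. All of this commutes with base change.
\end{proof}

Let $h:\Mot_{\cV(\cX,m)}\to\cX$ be the weight $(1,1)$ component of $\HH$. Since $x\otimes x=0$ for $x\in\cX$, we have $ht(x)=S^1_+\otimes x$, naturally in $x$ and $(\cX,m)$. The automorphism $h(\tau)$ of $S^1_+\otimes m$ is obtained by base change from the case $(\Sp,\bS)$. So if $\cX=D(R)$ and $m$ is a discrete module, then $h(\tau)$ acts on $H_0=m$ by a sign.

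\begin{proof}[Proof of Theorem \ref{th:C}]
Put $m=\bigoplus_\N\bS$ and $\cV=\cV(\Sp,m)$. Its underlying category is $\Sp^{\times4}$, and its unit is compact.

Let $R$ be a commutative ring, let $E_R$ be the free $R$-module with basis $e_0,e_1,\dots$, and let $\alpha$ be an involution of $E_R$. The functor $R\otimes-$ defines a map of triples $(\Sp,m,m)\to(D(R),E_R,E_R)$, where we identify $R\otimes m$ with $E_R$ by the identity for the first object and by $\alpha$ for the second. This gives an $\bE_1$-monoidal functor $\cV\to\cV(D(R),E_R)$. Composing base change with $h$, we get a continuous functor
\[
h_\alpha:\Mot_\cV\to D(R),
\]
compatible with extension of scalars in $(R,\alpha)$. For a sum $x$ of copies of $\bS$ we have $H_0h_\alpha t(x)=R\otimes x$, naturally in $x$. By the preceding discussion, $H_0h_\alpha(\tau)=\pm\alpha$.

Suppose that $\Mot_\cV$ is dualizable. Then $t(\bS)$ is a filtered colimit of objects mapping compactly to it. So there is a compact morphism $u:M\to t(\bS)$ such that $H_0h_{\id}(u)$ is surjective for $R=\Q$.

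Let $\iota_n:\bS\to m$ be the $n$-th summand. Since $t$ is finitary and $u$ is compact, the composite
\[
M\xto{u}t(\bS)\xto{t(\iota_n)}t(m)\xto{\tau}t(m)
\]
factors through $t(\bigoplus_{l\le N(n)}\bS)$ for some $N(n)\ge n$. Let $\alpha_n$ be the involution of $E_\Q$ which exchanges $e_n$ and $e_{N(n)+1}$ and fixes the other basis vectors. Then $H_0h_{\alpha_n}(u)=0$. Indeed, otherwise the factorization would put $\alpha_n(e_n)=e_{N(n)+1}$ in the span of $e_0,\dots,e_{N(n)}$.

Now let $R$ be the ring of eventually constant sequences of rational numbers. The vector $e_l$ is fixed by $\alpha_n$ for all $n>l$. So the $\alpha_n$ define an involution $\alpha$ of $E_R$. It specializes to $\alpha_n$ under evaluation at $n$, and to the identity under evaluation at $\infty$. All these maps $R\to\Q$ are flat. Let $I\subset R$ be the image of $H_0h_\alpha(u)$. By flat base change, $I$ evaluates to zero at every $n\in\N$, and to $\Q$ at $\infty$. The first condition forces $I=0$, which contradicts the second.
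\end{proof}

\end{document}
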